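\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\G}{\mathcal G}
\newcommand{\E}{\mathcal E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fl}[1]{\left\lfloor #1\right\rfloor}

\begin{document}

\title[Permanents of floor and sign matrices]{Permanents of floor and sign matrices, Genocchi numbers, and differential operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we extend the identity
$$\per\left[\fl{\frac{2j-k}{n}}\right]_{1\le j,k\le n}=2(2^{n+1}-1)B_{n+1}$$
of Fu, Lin and Sun in three directions. We embed it in a product formula indexed by the compositions of $n$. We evaluate $\per[\lfloor(2j-k+c)/n\rfloor]$ in Genocchi numbers for every shift $c$ with $|c+1|\le n$. For all integers $a\ge2$ and $c$, we find the asymptotic value of $\per[\lfloor(aj-k+c)/n\rfloor]$, including the constant. The last result shows that for $a\ge3$ the exponential generating function is not meromorphic, so the Bernoulli identity has no analogue of the same form.

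We also evaluate $\per[\sgn(\sin\pi(u_j-v_k))]$ in Euler numbers for arbitrary real $u_j$ and $v_k$. Our tools are a differential operator attached to the matrix, the shift relations of Jacobi operators, and polynomials with only real zeros.
\end{abstract}

\maketitle

\section{Introduction}

Write $[n]=\{1,\ldots,n\}$. The permanent of $A=[a_{j,k}]_{1\le j,k\le n}$ is
$$\per(A)=\sum_{\pi}\prod_{j=1}^na_{j,\pi(j)},$$
where $\pi$ ranges over the permutations of $[n]$. For integers $a$ and $c$, put
$$P_n(a,c):=\per\left[\fl{\frac{aj-k+c}{n}}\right]_{1\le j,k\le n}.$$

We need the Bernoulli numbers $B_n$, the Genocchi numbers $G_n=2(1-2^n)B_n$, and the Euler numbers $E_n$, whose exponential generating functions are $z/(e^z-1)$, $2z/(e^z+1)$ and $\sec z+\tan z$ respectively. We also need the median Genocchi numbers $H_{2m-1}=(-1)^m\sum_j\binom m{2j+1}G_{2m-2j}$.

Z.-W. Sun \cite{Sun} evaluated the permanents of $[\lfloor(j+k)/n\rfloor]$ and $[\lfloor(j+k-1)/n\rfloor]$; see also Fried \cite{Fried}. Fu, Lin and Sun \cite{FLS} then confirmed conjectures of Sun and of P. Luschny by showing that
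\begin{equation}\label{FLS}
P_n(2,0)=2(2^{n+1}-1)B_{n+1}\quad\text{and}\quad P_{2m}(2,-1)=(-1)^mH_{2m-1}.
\end{equation}
They also settled four conjectures of D. Chen on the signs of trigonometric functions, and they proposed the study of further floor and sign matrices. Their proofs link each matrix separately to a known combinatorial model. Recently, Anwar \cite{Anwar} gave finite formulas and polynomial-time algorithms for permanents of bounded rank-width. Our concern is instead with values in terms of classical sequences, and with asymptotics.

As in the classical umbral calculus (cf. \cite{Ges}), define linear functionals $\G$ and $\E$ on polynomials in $x$ by
$$\G(e^{xz})=\frac{2z}{e^z+1}\quad\text{and}\quad\E(e^{xz})=\frac2{e^z+1}.$$
Thus $\G(x^m)=G_m$ and $\G(f)=\E(f')$.

Our first theorem allows ties among the rows. We cut $[n]$ into arbitrary intervals and replace each row index by the mean of its interval.

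\begin{theorem}\label{thm:ties}
Let $0=n_0<n_1<\cdots<n_l=n$ and $c$ be integers, and set
$$m_j=n_{i-1}+n_i+1+c\quad\text{for }n_{i-1}<j\le n_i.$$
Assume that $0\le m_j\le2n$ for all $j$, i.e., that the matrix below has entries in $\{0,\pm1\}$. Subtract $n$ from each $m_j\ge n$, and sort the resulting $n$ numbers as $r_1\le\cdots\le r_n$. Then
\begin{equation}\label{ties}
\per\left[\fl{\frac{m_j-k}n}\right]_{1\le j,k\le n}=\G\biggl(\Bigl(x-\frac c2\Bigr)\prod_{i=1}^n(r_i-i-x)\biggr)
\end{equation}
if $(n-c-1)/2\in\{n_0,\ldots,n_l\}$, and the permanent is zero otherwise.
\end{theorem}

Both identities in \eqref{FLS} come from the partition into singletons. Equal intervals give the following extension of the first one.

\begin{corollary}\label{cor:kron}
Let $n$ be odd, and replace every entry of $[\lfloor(2j-k)/n\rfloor]_{1\le j,k\le n}$ by a constant $d\times d$ block. The resulting matrix has permanent
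$$(-1)^d\,d!^{\,n}\,\G\biggl(\Bigl(x-\frac{d-1}2\Bigr)\binom xd^n\biggr).$$
\end{corollary}

Next we vary the shift, so that entries $\pm2$ occur. For $\varepsilon\in\{0,1\}$, define $S_\varepsilon(q,i)$ by
$$z^q=\sum_{i=0}^qS_\varepsilon(q,i)\prod_{h=1}^i\bigl(z-h(h-\varepsilon)\bigr).$$
These are central factorial numbers for $\varepsilon=0$ and Legendre--Stirling numbers \cite{AGL} for $\varepsilon=1$. Put $F_0(x)=-x^2$ and $F_1(x)=x+\frac12$.

\begin{theorem}\label{thm:shift}
Let $|c+1|\le n$. Then $P_n(2,c)=(-1)^nP_n(2,-c-2)$, and $P_n(2,c)=0$ if $n-c$ is even. If $n-c$ is odd and $c\ge-1$, write $c=2q-\varepsilon$ with $\varepsilon\in\{0,1\}$. Then
$$P_n(2,c)=\sum_{i=0}^qS_\varepsilon(q,i)\,\G\biggl(F_\varepsilon(x)\bigl(x(x+\varepsilon)\bigr)^{\frac{n-c-1}2}\prod_{h=1}^i(h+x)(h-\varepsilon-x)\biggr).$$
\end{theorem}

This range contains every $c$ for which the matrix has entries of both signs. For example, for odd $n\ge5$ and for $m\ge2$ we get
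\begin{gather*}
P_n(2,2)=G_{n+1}-2G_{n-1},\qquad P_n(2,4)=-G_{n+1}+10G_{n-1}-10G_{n-3},\\
P_{2m}(2,3)=(-1)^m(H_{2m-1}+4H_{2m-3}).
\end{gather*}

One would most like to have a Bernoulli identity for every slope $a$. The next theorem determines the size of $P_n(a,c)$ and shows that there is none. If $a\mid n-c$ and $n$ is large, then the matrix has a zero row, so only the other residue classes matter.

\begin{theorem}\label{thm:asy}
Fix integers $a\ge2$, $c$ and $\nu\in[a-1]$. Put $\kappa=1/(a-1)$ and
$$\rho_a=\int_0^1\frac{ds}{\bigl((1-s)s(s+1)\cdots(s+a-2)\bigr)^{1/a}}.$$
As $n\to\infty$ with $n-c\equiv\nu\pmod a$, we have
\begin{equation}\label{asy}
P_n(a,c)\sim(-1)^{\fl{\frac{n-c}a}}\,\frac{2\pi a\,(a-1)^{(c-\kappa\nu)/a-1/2}}{(a-1)!^{\,\kappa}\,\Gamma(\kappa\nu)\,\Gamma(\kappa(a-\nu))}\cdot\frac{\Gamma(n+1+\kappa)}{\rho_a^{\,n+1+\kappa}}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor:no}
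Let $a\ge3$. The series $\sum P_n(a,c)z^n/n!$, taken over $n\equiv c+\nu\pmod a$, has radius of convergence $\rho_a$ and has no meromorphic continuation to a larger disc. Hence, on this residue class, $P_n(a,c)$ is not a finite linear combination of sequences $n^i\lambda^nB_{n+k}$ and $n^i\lambda^nE_{n+k}$, where $i,k\ge0$ are integers and $\lambda\in\mathbb C$.
\end{corollary}

We have $\rho_2=\pi$, and \eqref{asy} then gives the familiar estimate $4(n+1)!/\pi^{n+1}$ for $|G_{n+1}|$ with $n$ odd. We also have $\rho_3=\pi/\sqrt3$. The sequence $P_n(3,0)$ begins
$$2,\ 2,\ 0,\ -10,\ -26,\ 0,\ 434,\ 1778,\ 0,\ -60970,\ -340346,$$
and its last two terms are about $1.02$ and $1.01$ times the right side of \eqref{asy}.

Sharp asymptotics of permanents are known for twice differentiable kernels (Tripathi \cite{Tri}) and for positive block kernels (Ottolini and Starr \cite{OS}). Our kernels are discontinuous and vanish on a strip, so those results do not apply. For asymptotics of a related excedance count, see \cite{ALN}.

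Finally, we turn to sign matrices. Let $(x)_q=x(x-1)\cdots(x-q+1)$, and let $\{u\}$ denote the fractional part of $u$.

\begin{theorem}\label{thm:sign}
Let $u_1,\ldots,u_n,v_1,\ldots,v_n$ be real numbers, and let $t_1<\cdots<t_l$ be their distinct fractional parts. Suppose that $t_i$ occurs $p_i$ times among the $\{u_j\}$ and $q_i$ times among the $\{v_k\}$. Put $h_i=\sum_{i'<i}(p_{i'}-q_{i'})$ and $\delta=n+\sum_j\lfloor u_j\rfloor+\sum_k\lfloor v_k\rfloor$. Then
$$\per\bigl[\sgn(\sin\pi(u_j-v_k))\bigr]_{1\le j,k\le n}=(-1)^\delta\,\E\biggl(\prod_{i=1}^l\sum_{e=0}^{p_i}\binom{p_i}e(x+h_i+e)_{q_i}\biggr).$$
\end{theorem}

Since $\cos\theta=\sin(\theta+\pi/2)$ and $\sgn(\tan\theta)=\sgn(\sin2\theta)$, this covers the signs of the sine, cosine and tangent of every linear form in $j$ and $k$. The coprime case is especially simple.

\begin{corollary}\label{cor:sign}
Let $a,b$ be integers coprime to $n+1$, let $c\in[0,n+1)$ be real, and put $l=\lfloor c\rfloor$. Then
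$$\per\left[\sgn\left(\sin\pi\frac{aj+bk+c}{n+1}\right)\right]_{1\le j,k\le n}=(-1)^{(a-b)n/2+l}\,\E(F),$$
where
$$F=\begin{cases}(2x+1)^n&\text{if }c=0,\\(2x+3)^{l-1}(2x+2)(2x+1)^{n-l}&\text{if }c\in[n],\\(2x+2)^l(2x)^{n-l}&\text{if }c\notin\Z.\end{cases}$$
\end{corollary}

Section~\ref{sec:gen} introduces the operator behind all these results and proves Theorems~\ref{thm:ties} and~\ref{thm:shift}. Section~\ref{sec:asy} proves Theorem~\ref{thm:asy}. In Section~\ref{sec:sign} we prove Theorem~\ref{thm:sign} and recover Chen's four permanents. The last section lists what remains open.

\section{Proofs of Theorems~\ref{thm:ties} and~\ref{thm:shift}}\label{sec:gen}

\subsection{Step matrices and differential operators}
Throughout, $\partial=d/ds$, $D=-\partial$ and $\theta=s\partial$. A polynomial in $s$ also stands for the operator of multiplication by it.

Call an $n\times n$ matrix a \emph{step matrix} if its $j$-th row equals $p_j$ in the columns $k\le r_j$ and $q_j$ in the columns $k>r_j$, where $0\le r_j\le n$. We say that this row has \emph{position} $r_j$ and \emph{factor} $p_js+q_j(1-s)$. Let $\pi_r$ be the product of the factors of the rows with position $r$, and put
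$$W=\pi_nD\,\pi_{n-1}D\cdots\pi_1D\,\pi_0.$$

The following lemma is a form of the known link between Ferrers boards and words in $s$ and $\partial$; see \cite{GJW,Var}, and \cite{ES} for a related formula on excedance sets.

\begin{lemma}\label{lem:W}
The permanent of a step matrix equals $(Ws^{-1})(1)$.
\end{lemma}

\begin{proof}
Both sides are linear in each pair $(p_j,q_j)$. So we may assume that each pair is $(1,1)$, with factor $1$, or $(1,0)$, with factor $s$. Let the rows of the second kind have positions $r_1\le\cdots\le r_m$. Choosing columns for these rows first, we see that the permanent is
\begin{equation}\label{rook}
(n-m)!\prod_{i=1}^m(r_i-i+1).
\end{equation}

The letters of $W$ carry $s^{-1}$ through multiples of monomials $s^{-h}$. Each $D$ moves $h$ to $h+1$ and contributes the factor $h$. The $i$-th multiplication by $s$ lowers $h$ to $r_i-i+1$. The walk goes from $1$ to $n-m+1$. Hence the steps $h\to h+1$ outnumber the steps $h+1\to h$ by one if $1\le h\le n-m$, and the two numbers agree for all other $h$. So the product of the contributed factors is \eqref{rook}.
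\end{proof}

If $m=un+r$ with $0\le r\le n$, then the row $(\lfloor(m-k)/n\rfloor)_{k\in[n]}$ has position $r$ and factor
\begin{equation}\label{factor}
s+u-1.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:ties}}
Let $\mathcal A$ be the span of the linearly independent operators $\partial^i\theta^j$ $(i,j\ge0)$. It is an algebra, because $\partial\theta=(\theta+1)\partial$. For $X\in\mathcal A$, let $X_t$ be obtained by replacing $\theta$ with $\theta+t$. Then $X\mapsto X_t$ is an automorphism of $\mathcal A$, and
\begin{equation}\label{shift}
\partial X_t=X_{t+1}\partial.
\end{equation}
Since $\partial^{i+j}s^j=\partial^i(\theta+1)\cdots(\theta+j)$, the algebra $\mathcal A$ contains every word in $s$ and $\partial$ with at least as many letters $\partial$ as letters $s$.

Consider the Jacobi operator
\begin{align*}
J_{\alpha,\beta}&=\Bigl(\theta+\frac{\alpha+\beta+1}2\Bigr)^2-\partial(\theta+\alpha)\\
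&=s(s-1)\partial^2+\bigl((\alpha+\beta+2)s-\alpha-1\bigr)\partial+\Bigl(\frac{\alpha+\beta+1}2\Bigr)^2.
\end{align*}
Clearly $(J_{\alpha,\beta})_t=J_{\alpha+t,\beta+t}$. We use three classical relations (cf. \cite[Chap.~IV]{Sze}):
\begin{equation}\label{ladder}
DJ_{\alpha,\beta}=J_{\alpha+1,\beta+1}D,\quad s^\alpha J_{\alpha,\beta}=J_{-\alpha,\beta}s^\alpha,\quad(s-1)^\beta J_{\alpha,\beta}=J_{\alpha,-\beta}(s-1)^\beta.
\end{equation}
The first is a case of \eqref{shift}, and the second is checked on powers of $s$. The third follows from the second, since $s\mapsto1-s$ interchanges $\alpha$ and $\beta$.

\begin{lemma}\label{lem:key}
Suppose that $W=\sum_i\partial^iw_i(\theta)\in\mathcal A$ satisfies $WJ_{0,\sigma}=J_{\sigma,0}W$. Then
$$(Ws^{-1})(1)=\G\Bigl(\Bigl(x+\frac{\sigma+1}2\Bigr)w_0(x)\Bigr).$$
\end{lemma}

\begin{proof}
Put $g_t=W_ts^{-1}$. This is a polynomial in $t$ and $1/s$, with $g_t=w_0(t-1)s^{-1}+O(s^{-2})$ as $s\to\infty$. Direct computation shows that $\tilde J_{\alpha,\beta}:=J_{\alpha,\beta}-(\alpha+\beta-1)^2/4$ satisfies
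$$\tilde J_{\alpha,\beta}=\partial\bigl(s(s-1)\partial+(\alpha+\beta)s-\alpha\bigr)\quad\text{and}\quad\tilde J_{\alpha,\beta}\,s^{-1}=(1-\alpha)\,\partial s^{-1}.$$
Applying $X\mapsto X_{t+1}$ to the hypothesis gives
$$W_{t+1}\tilde J_{t+1,\sigma+t+1}=\tilde J_{\sigma+t+1,t+1}W_{t+1}.$$
Let both sides act on $s^{-1}$. By \eqref{shift}, the left side gives $-t\,\partial g_t$. Therefore
$$s(s-1)\,\partial g_{t+1}+\bigl((\sigma+2t+2)s-\sigma-t-1\bigr)g_{t+1}+tg_t$$
is independent of $s$. Compare its value at $s=1$ with its limit as $s\to\infty$. For the polynomial $\Phi(t)=tg_t(1)$, this yields
$$\Phi(t+1)+\Phi(t)=(2t+\sigma+1)w_0(t).$$
The definition of $\G$ gives $\G(\Phi(x+1)+\Phi(x))=2\Phi'(0)$, and $\Phi'(0)=g_0(1)$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:ties}}]
Put $p=(n-c-1)/2$ and $d_i=n_i-n_{i-1}$. The condition $0\le m_j\le2n$ forces $0\le p\le n$. The $d_i$ rows of the $i$-th interval are identical. They satisfy $m_j-n=n_{i-1}+n_i-2p$, and each has exactly $|m_j-n|$ nonzero entries. If $n_{i-1}<p<n_i$ for some $i$, then $|m_j-n|<d_i$, so the permanent vanishes.

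Now let $p\in\{n_0,\ldots,n_l\}$, and put $\sigma=-c-1=2p-n$. By \eqref{factor}, the $i$-th interval contributes to $W$
\begin{itemize}
\item the factor $(s-1)^{d_i}$ at position $n_{i-1}+n_i-\sigma$, if $n_i\le p$;
\item the factor $s^{d_i}$ at position $n_{i-1}+n_i-2p$, if $n_{i-1}\ge p$.
\end{itemize}

Read $W$ from right to left. After $k$ letters $D$, $k_0$ letters $s$ and $k_1$ letters $s-1$, set $(\alpha,\beta)=(k-2k_0,\ \sigma+k-2k_1)$. Just before a factor $(s-1)^{d_i}$ we have $k_1=n_{i-1}$, so $\beta=d_i$. Just before a factor $s^{d_i}$ we have $k_0=n_{i-1}-p$, so $\alpha=d_i$. Thus \eqref{ladder} applies at every stage. The pair starts at $(0,\sigma)$ and ends at $(n-2(n-p),\ \sigma+n-2p)=(\sigma,0)$. Hence $WJ_{0,\sigma}=J_{\sigma,0}W$, and clearly $W\in\mathcal A$.

It remains to find $w_0(x)$, the coefficient of $s^x$ in $Ws^x$. For this we may replace every factor by $s$, and the exponent then performs a closed walk. A letter $D$ lowering it from $x+h$ contributes $-(x+h)$, and the $i$-th letter $s$ raises it to $x+i-r_i$. A closed walk crosses each edge equally often in both directions, so $w_0(x)=\prod_i(r_i-i-x)$. Lemmas~\ref{lem:W} and~\ref{lem:key} now give \eqref{ties}.
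\end{proof}

Take singletons. For odd $n$ and $c=0$ we have $r_i=i$. For even $n$ and $c=-1$ we have $(r_i)=(1,1,3,3,\ldots)$. Therefore
\begin{equation}\label{base}
P_{2m+1-\varepsilon}(2,-\varepsilon)=\G\bigl(F_\varepsilon(x)(x(x+\varepsilon))^m\bigr)\qquad(m\ge0),
\end{equation}
where the empty permanent is $1$.

This is \eqref{FLS}. For $\varepsilon=0$ the right side is $-G_{2m+2}$. For $\varepsilon=1$, note that $\G$ kills the even polynomials in $x+\frac12$, because $\G(e^{(x+1/2)z})=z/\cosh(z/2)$. So for $m\ge1$ the right side is $\G(x^{m+1}(x+1)^m)=(-1)^mH_{2m-1}$.

\begin{proof}[{\bf Proof of Corollary~\ref{cor:kron}}]
Apply Theorem~\ref{thm:ties} with size $dn$, with $n_i=di$ and with $c=d-1$. The $i$-th interval has $m_j=2di$, and
$$\fl{\frac{2di-k}{dn}}=\fl{\frac{2i-\lceil k/d\rceil}n}.$$
Moreover, $(dn-c-1)/2$ is a multiple of $d$, and $r_i=d\lceil i/d\rceil$. Thus $r_i-i$ takes each of the values $0,\ldots,d-1$ exactly $n$ times.
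\end{proof}

\subsection{Proof of Theorem~\ref{thm:shift}}
Reversing the rows and the columns turns the matrix with shift $c$ into the negative of the matrix with shift $-c-2$. If $n-c$ is even, then row $(n-c)/2$ vanishes. This proves the first two assertions.

Now let $c=2q-\varepsilon$ and $n=2m+1-\varepsilon$, where $0\le q\le m$. We read off the factors from \eqref{factor}.
\begin{itemize}
\item If $\varepsilon=0$, then every odd position carries $s$. The first $q$ even positions carry $s+1$, and the remaining ones carry $s-1$.
\item If $\varepsilon=1$, then the first $q$ odd positions carry $s(s+1)$, and the remaining ones carry $s(s-1)$. The even positions carry nothing.
\end{itemize}
We have $(s\pm1)DsD=\theta^2\pm\partial\theta$ and $Ds(s\pm1)D=\theta(\theta+1)\pm\partial\theta$. So in both cases
$$W=(sD)^{1-\varepsilon}M_-^{m-q}M_+^q,\quad\text{where }M_\pm=\theta(\theta+\varepsilon)\pm\partial\theta.$$

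Put $\mu_h=h(h-\varepsilon)$. Then $M_\pm s^{-h}=\mu_hs^{-h}\pm h^2s^{-h-1}$, whence
$$\prod_{h=1}^i(M_+-\mu_h)\,s^{-1}=i!^2s^{-i-1}=\prod_{h=1}^i(\mu_h-M_-)\,s^{-1}.$$
By the definition of $S_\varepsilon(q,i)$, it follows that
$$M_+^qs^{-1}=\sum_{i=0}^qS_\varepsilon(q,i)\prod_{h=1}^i(\mu_h-M_-)\,s^{-1}.$$
On the other hand, \eqref{base} and linearity give
$$\bigl((sD)^{1-\varepsilon}R(M_-)s^{-1}\bigr)(1)=\G\bigl(F_\varepsilon(x)R(x(x+\varepsilon))\bigr)$$
for every polynomial $R$. Since $\mu_h-x(x+\varepsilon)=(h+x)(h-\varepsilon-x)$ and $m-q=(n-c-1)/2$, the theorem follows. \qed

\section{Proof of Theorem~\ref{thm:asy}}\label{sec:asy}

The proof has three steps. We first locate the zeros of the functions produced by words in $D$ and linear factors. This gives the bounds needed to find their asymptotics on $(0,1)$. We then cut $W$ in the middle and join the two halves by a local limit theorem.

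\subsection{Real zeros}
Call a linear polynomial \emph{admissible} if it is $s$, or if it is $|z|(1-s/z)$ for some real $z$ with $|z|\ge1$.

\begin{lemma}\label{lem:zeros}
Let $f\ne0$ be obtained from $s^{-1}$ by applying, in any order, $k$ operators $D$ and at most $k$ admissible factors. Then
$$f=\lambda s^{-h}\prod_{i=1}^d(1-s/z_i),$$
where $d<h$ and the $z_i$ are real with $|z_i|\ge1$.
\end{lemma}

\begin{proof}
Call a function \emph{good} if it is $0$, or if it is $p(1/s)$ for a real polynomial $p$ all of whose zeros lie in $[-1,1]$. Since $D\,p(1/s)=s^{-2}p'(1/s)$, Rolle's theorem shows that $D$ preserves goodness. Multiplying or dividing by an admissible $\ell$ also preserves it, provided that the result is a polynomial in $1/s$.

For an arbitrary word with result $f$, let $e$ be the number of factors minus the number of letters $D$. Then $f=O(s^{e-1})$ at infinity. We show by induction on the word that $D^{\max(e,0)}f$ is good.

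Appending $D$ is harmless, and so is appending $\ell$ when $e<0$. Suppose that we append $\ell$ when $e\ge0$. The good function $g=D^ef$ is $O(s^{-e-1})$, because $D^e$ kills the polynomial part of $f$. Hence $\ell^{e+1}g$ is good. So is
$$D^{e+1}(\ell f)=\ell^{-e}D(\ell^{e+1}g),$$
since the left side is a polynomial in $1/s$. This completes the induction.

For $e\le0$ we conclude that $f$ is good and vanishes at infinity, which is the assertion.
\end{proof}

\subsection{Periodic words}
Fix admissible $\ell_0,\ldots,\ell_{a-1}$, exactly one of which equals $s$, and fix $e_0,\ldots,e_{a-1}\in[a]$. Let $e$ be the number $e_u$ that belongs to the factor $s$. For $0<s<1$, define
\begin{gather*}
\pi_r=\prod_{e_u\equiv r\ (\mathrm{mod}\ a)}\ell_u,\qquad y=\prod_u\ell_u^{1/a},\qquad\xi(s)=\int_0^s\frac{dt}{y(t)},\qquad\gamma=\frac12+\kappa e,\\
A_r=\prod_u\ell_u^{\frac{a-1}{2a}-\left\{\frac{r-e_u}a\right\}},\qquad\psi_r=\Gamma(r+\gamma)A_r\,\xi^{-r-\gamma}.
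\end{gather*}
Note that
\begin{equation}\label{Ar}
A_{r+1}=A_r\pi_{r+1}/y\quad\text{and}\quad A_1A_2\cdots A_a=1.
\end{equation}
We allow finitely many occurrences of factors other than $s$ in $\pi_1,\pi_2,\ldots$ to be replaced by admissible factors other than $s$. Call the new sequence $\tilde\pi_r$, and let $\Lambda$ be the value of $\prod_r\tilde\pi_r/\pi_r$ at $0$.

\begin{lemma}\label{lem:wkb}
Let $f_0=s^{-1}$ and $f_r=\tilde\pi_rDf_{r-1}$. For large $r$ we have $f_r=C\psi_r\exp(\eta_r)$, where
\begin{equation}\label{C}
C=\Lambda\,\frac{\sqrt{2\pi a}\,\kappa^{\kappa e}}{\Gamma(\kappa e)}\prod_{\ell_u\ne s}\ell_u(0)^{1/2-(e_u+\kappa e)/a}.
\end{equation}
Here, uniformly on each interval $I=[0,s_1]$ with $0<s_1<1$,
$$\eta_r\to0,\qquad\eta_r'=O(r^{1/3}),\qquad\eta_r''=O(r^{2/3}).$$
\end{lemma}

\begin{proof}
Throughout, $r$ is large, and implied constants may depend on $I$ and on the fixed data.

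\emph{Step 1: the pole at $0$.} The function $f_r$ has a pole of order $h_r=r-\lfloor(r-e)/a\rfloor$, with positive leading coefficient. Also, $\xi$ is $s^{1-1/a}$ times a positive analytic function on $[0,1)$. The choice of $\gamma$ gives
$$\frac{a-1}a(r+\gamma)-\frac{a-1}{2a}+\left\{\frac{r-e}a\right\}=h_r.$$
So $s^{h_r}\psi_r$ is positive and analytic on $[0,1)$. Each derivative of its logarithm is $O(r)$ on $I$.

Put $y_0=\prod_{\ell_u\ne s}\ell_u(0)^{1/a}$. By the walk count in the proof of Lemma~\ref{lem:W}, the leading coefficient of $f_{am}$ is
$$\Lambda\,y_0^{am}\,((a-1)m)!\prod_{k=0}^{m-1}(e+(a-1)k).$$
The leading coefficient of $\psi_{am}$ is
$$\Gamma(am+\gamma)\Bigl(\frac{y_0}{a\kappa}\Bigr)^{am+\gamma}\prod_{\ell_u\ne s}\ell_u(0)^{(2e_u-a-1)/(2a)}.$$
By Stirling's formula, their ratio tends to $C$. Thus $\eta_{am}(0)\to0$.

\emph{Step 2: a priori bounds.} Put $q_r=sDf_r/f_r$. We claim that $f_r>0$ on $(0,s_1]$, and that on $I$
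\begin{equation}\label{q}
q_r\asymp r\quad\text{and}\quad q_r^{(k)}=O(r)\ \text{ for each fixed }k.
\end{equation}
If $a\mid r$, then Lemma~\ref{lem:zeros} applies and gives
$$q_r=h_r+\sum_i\frac s{z_i-s}.$$
There are fewer than $h_r$ summands. Each is at least $-1/2$ and has bounded derivatives on $I$, so the claim holds. It passes to the next $a-1$ values of $r$ through the relations
$$f_{r+1}=f_rq_r\frac{\pi_{r+1}}s,\qquad q_{r+1}=q_r+1-\frac{s\pi_{r+1}'}{\pi_{r+1}}-\frac{sq_r'}{q_r},$$
which show that $q_{r+1}-q_r$ and its derivatives are $O(1)$.

Hence $\eta_r$ is well defined and analytic on $I$. Moreover,
$$(\log(s^{h_r}f_r))'=\frac{q_r(0)-q_r(s)}s=-\int_0^1q_r'(ts)\,dt.$$
Together with Step~1, this gives $\eta_r^{(k)}=O(r)$ for each fixed $k\ge1$.

\emph{Step 3: a recurrence for the error.} Put $\omega_r=y\xi A_r'/A_r$. It is analytic on $I$ and periodic in $r$, and its sum over a period is zero by \eqref{Ar}. Again by \eqref{Ar},
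$$\pi_{r+1}D\psi_r=\Bigl(1-\frac{\omega_r}{r+\gamma}\Bigr)\psi_{r+1}.$$
Also
$$v_r:=\frac{\psi_r}{D\psi_r}=\frac{y\xi}{r+\gamma-\omega_r}\asymp\frac sr.$$
Therefore $f_{r+1}=\pi_{r+1}Df_r$ becomes
\begin{equation}\label{eta}
\eta_{r+1}=\eta_r+\log(1-v_r\eta_r')+\log\Bigl(1-\frac{\omega_r}{r+\gamma}\Bigr).
\end{equation}
At $s=0$ this gives $\eta_{r+1}(0)-\eta_r(0)\to0$. So $\eta_r(0)\to0$ by Step~1.

By \eqref{q} we have $1-v_r\eta_r'=v_rq_r/s\asymp1$. Hence $\log(1-v_r\eta_r')=-\tilde v_r\eta_r'$ for some function $\tilde v_r\asymp s/r$. Choose analytic functions $\Omega_r$, periodic in $r$, with
$$\Omega_r(0)=0\quad\text{and}\quad\Omega_{r+1}-\Omega_r=\omega_r-\omega_r(0).$$
Put $\varphi_r=\eta_r-\eta_r(0)+\Omega_r/r$. Then \eqref{eta} gives
$$\varphi_{r+1}=\varphi_r-\tilde v_r\varphi_r'+O(s/r^2).$$
Let $\|\cdot\|$ be the maximum norm on $I$. Since $0\le\tilde v_r\le s$, Taylor's formula yields
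$$\varphi_{r+1}(s)=\varphi_r(s-\tilde v_r(s))+O\bigl(s(1+\|\varphi_r''\|)/r^2\bigr).$$
So there is a constant $\delta>0$ such that $N_r=\sup_{0<s\le s_1}|\varphi_r(s)|/s$ satisfies
\begin{equation}\label{N}
N_{r+1}\le\Bigl(1-\frac\delta r\Bigr)N_r+O\Bigl(\frac{1+\|\varphi_r''\|}{r^2}\Bigr).
\end{equation}

\emph{Step 4: two applications of \eqref{N}.} By Step~2, the error term in \eqref{N} is $O(1/r)$. So $N_r$ is bounded. Thus $\|\varphi_r\|=O(1)$, while $\|\varphi_r'''\|=O(r)$.

Now apply Taylor's formula with the increments $r^{-1/3}$ and $2r^{-1/3}$, or their negatives. This gives $\|\varphi_r'\|=O(r^{1/3})$ and $\|\varphi_r''\|=O(r^{2/3})$. The error term in \eqref{N} is therefore $o(1/r)$, and so $N_r\to0$. The lemma follows.
\end{proof}

\subsection{Joining the two halves}
We use the local limit theorem for Bernoulli sums \cite{Ben,Pit}. Let $S$ be an integer plus a sum of independent $\{0,1\}$-valued random variables, with mean $\mu$ and variance $V$. Then, uniformly in $k\in\Z$ as $V\to\infty$,
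\begin{equation}\label{llt}
\Pr(S=k)=\frac1{\sqrt{2\pi V}}\Bigl(\exp\Bigl(-\frac{(k-\mu)^2}{2V}\Bigr)+o(1)\Bigr).
\end{equation}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:asy}}]
Let $n$ be large, and write $aj+c=un+r$ with $r\in[n]$. Let $\ell_u$ be the admissible polynomial that equals $|s+u-1|$ on $(0,1)$. By \eqref{factor}, row $j$ has the factor $-\ell_u$ if $u\le0$, and $\ell_u$ otherwise. The first case occurs for $\lfloor(n-c)/a\rfloor$ rows.

Put $q=\lceil c/a\rceil$, and define $e_u\in[a]$ by $e_u\equiv c-un\pmod a$ for $0\le u<a$. If $q=0$, then the numbers $aj+c$ are all the integers in $[an]$ congruent to $c$. So, up to sign, position $r$ carries the periodic product $\pi_r$. If $q>0$, then the first $q$ occurrences of $\ell_0$ are replaced by $\ell_a$. If $q<0$, then the last $|q|$ occurrences of $\ell_{a-1}$ are replaced by $\ell_{-1}$.

Call the resulting products $\tilde\pi_1,\ldots,\tilde\pi_n$, and define
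$$f_0=g_0=s^{-1},\qquad f_r=\tilde\pi_r(s)\,Df_{r-1},\qquad g_i=\tilde\pi_{n-i}(1-s)\,Dg_{i-1}.$$
By Lemma~\ref{lem:W}, we have $P_n(a,c)=(-1)^{\lfloor(n-c)/a\rfloor}f_n(1)$.

The function $Df_{n-1}$ is a polynomial in $1/s$ without constant term. So its value at $1$ is $\Res_{s=0}(Df_{n-1})(s)\,g_0(1-s)$. Repeated integration by parts gives
\begin{equation}\label{res}
f_n(1)=\tilde\pi_n(1)\Res_{s=0}X(s),\quad\text{where }X(s)=f_r(s)\,(Dg_{n-r-1})(1-s).
\end{equation}
We take for $r$ a multiple of $a$ with $|r-n/2|\le a$.

Lemma~\ref{lem:wkb} applies to $f_r$, with $e=e_1=a-\nu$. It also applies to $g_{n-r}$, with the admissible factors $\ell_u(1-s)$ and the numbers $e_u^*\in[a]$ given by $e_u^*\equiv n-e_u\pmod a$. There the factor $s$ is $\ell_0(1-s)$, and $e_0^*=\nu$. In each case the replacements at the far end of the word have not been reached.

We mark the data of the second application with a star, and write $\rho=\rho_a$. Then
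$$\xi^*(1-s)=\rho-\xi(s)\quad\text{and}\quad A_r(s)A^*_{n-r}(1-s)=\pi_r(s)/y(s).$$
Put $\alpha=r+\gamma$ and $\beta=n-r+\gamma^*$, so that $\alpha+\beta-1=n+1+\kappa$. Since $(Dg_{n-r-1})(1-s)=g_{n-r}(1-s)/\pi_r(s)$, we obtain
$$X=CC^*\,\Gamma(\alpha)\Gamma(\beta)\,y^{-1}\xi^{-\alpha}(\rho-\xi)^{-\beta}\exp(\eta).$$
Here $\eta\to0$, $\eta'=O(n^{1/3})$ and $\eta''=O(n^{2/3})$ on compact subsets of $(0,1)$.

Choose $s_0$ with $\xi(s_0)=\rho/2$. As $\alpha$ and $\beta$ are both $n/2+O(1)$, we get
\begin{equation}\label{saddle}
(\log X)'(s_0)=O(n^{1/3}),\qquad(\log X)''(s_0)\sim\frac{4n}{\rho^2y(s_0)^2}.
\end{equation}

Substitute $s=t/(1+t)$, and put $Y(t)=s(1-s)X(s)$. Since $ds=s(1-s)\,dt/t$, the residue in \eqref{res} is the constant term of $Y$. Lemma~\ref{lem:zeros} applies to both $f_r$ and $Dg_{n-r-1}$. For real $z$ with $|z|\ge1$, the expressions
$$\frac1s-\frac1z=\frac1t+1-\frac1z\quad\text{and}\quad\frac1{1-s}-\frac1z=t+1-\frac1z$$
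have nonnegative coefficients, and so do $1/s=1/t+1$ and $1/(1-s)=t+1$. Hence $Y$ is a product of linear polynomials in $t$ or in $1/t$ with nonnegative coefficients.

Let $t_0=s_0/(1-s_0)$. Then $Y(t_0z)/Y(t_0)$ is the probability generating function of a variable $S$ as in \eqref{llt}. Its mean and variance are the values at $t_0$ of $(t\,d/dt)\log Y$ and $(t\,d/dt)^2\log Y$. As $t\,d/dt=s(1-s)\partial$, the estimates \eqref{saddle} give
$$\mu=O(n^{1/3})\quad\text{and}\quad V\sim\frac{4ns_0^2(1-s_0)^2}{\rho^2y(s_0)^2}.$$
By \eqref{llt} and Stirling's formula,
\begin{align*}
\Res_{s=0}X=Y(t_0)\Pr(S=0)&\sim CC^*\,\frac{\Gamma(\alpha)\Gamma(\beta)}{\sqrt{2\pi n}}\Bigl(\frac\rho2\Bigr)^{1-\alpha-\beta}\\
&\sim CC^*\,\frac{\Gamma(n+1+\kappa)}{\rho^{\,n+1+\kappa}}.
\end{align*}

It remains to compute $\tilde\pi_n(1)CC^*$. We have $\ell_a(0)/\ell_0(0)=a-1$ and $\ell_{-1}(1)/\ell_{a-1}(1)=1/(a-1)$. Hence $\tilde\pi_n(1)\Lambda\Lambda^*=(a-1)^q\pi_n(1)$. Next, $\ell_0(0)=1$ and $\ell_{v+1}(0)=\ell_v(1)=v$ for $v\ge1$. Also $\pi_n(1)=\prod_{v=1}^{a-1}v^{\chi_v}$, where $\chi_v=1$ if $e_v^*=a$ and $\chi_v=0$ otherwise. So \eqref{C} gives
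$$\tilde\pi_n(1)CC^*=\frac{2\pi a\,\kappa^{\kappa a}}{\Gamma(\kappa\nu)\Gamma(\kappa(a-\nu))}\prod_{v=1}^{a-1}v^{x_v},$$
with the following exponents.

For $v\le a-2$ we have $e_{v+1}\equiv-e_v^*\pmod a$, so $e_{v+1}+e_v^*=a(1+\chi_v)$. Thus
$$x_v=1-\frac{e_{v+1}+e_v^*}a-\kappa+\chi_v=-\kappa.$$
For $v=a-1$ we have $e_v^*-a\chi_v=aq-c$. Thus
$$x_{a-1}=\frac12-\frac{e_{a-1}^*+\kappa\nu}a+\chi_{a-1}+q=\frac12+\frac{c-\kappa\nu}a.$$
Since $\kappa^{\kappa a}=(a-1)^{-1-\kappa}$, this is the constant in \eqref{asy}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:no}}]
Let $b_n$ be the coefficient of $z^n$ in the series. By \eqref{asy}, we have $|b_n|\rho_a^n\asymp n^\kappa$ on the residue class. So the radius of convergence is $\rho_a$.

Suppose that the series is meromorphic in a larger disc. Subtracting the principal parts on $|z|=\rho_a$, we find that
$$b_n\rho_a^n=n^k\Bigl(\sum_\zeta c_\zeta\zeta^n+o(1)\Bigr).$$
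Here $k\ge0$ is an integer, and the sum is finite and nonempty, with distinct $\zeta$ of modulus $1$ and with $c_\zeta\ne0$. The sum is bounded and has positive mean square. Hence $k=\kappa$, which is impossible because $0<\kappa<1$.

Finally, the sequences named in the corollary have exponential generating functions that are meromorphic in $\mathbb C$. The same is true after restriction to a residue class.
\end{proof}

\section{Proof of Theorem~\ref{thm:sign} and some special cases}\label{sec:sign}

When there are no zero entries, the following argument amounts to evaluating the hit polynomial of a Ferrers board at $-1$ by the factorization theorem of Goldman, Joichi and White \cite{GJW}.

\begin{proof}[{\bf Proof of Theorem~\ref{thm:sign}}]
We have
$$\sgn(\sin\pi(u-v))=(-1)^{\lfloor u\rfloor+\lfloor v\rfloor}\sgn(\{u\}-\{v\}).$$
Remove the first factor from the rows and columns, and sort the columns by $\{v_k\}$. A row with $\{u_j\}=t_i$ is the average of two step rows with values $1$ and $-1$. One of them jumps just before the $q_i$ columns with $\{v_k\}=t_i$, and the other jumps just after them. Both have the factor $z=2s-1$.

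Now $D=-2\,d/dz$. By Lemma~\ref{lem:W} and linearity in the rows, the permanent is the value of $W_l\cdots W_1\frac2{1+z}$ at $z=1$, where
$$W_i=2^{-p_i}\sum_{e=0}^{p_i}\binom{p_i}ez^{p_i-e}\Bigl(-2\frac d{dz}\Bigr)^{q_i}z^e.$$
Let $\chi(x)$ be the polynomial inside $\E$ in the theorem. Then $W_l\cdots W_1$ sends $z^x$ to $(-1)^n\chi(x)z^x$, so it equals $(-1)^n\chi(z\,d/dz)$. With $z=e^t$, the permanent becomes
$$(-1)^n\,\chi\Bigl(\frac d{dt}\Bigr)\frac2{1+e^t}\bigg|_{t=0}=(-1)^n\E(\chi).\qedhere$$
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:sign}}]
Put $N=n+1$, $u_j=(aj+c)/N$ and $v_k=-bk/N$. The numbers $N\{v_k\}$ are $1,\ldots,n$. The numbers $N\{u_j\}$ are $\{c\}+i$ for $0\le i\le n$ with $i\ne l$. Since $\sum_j\lfloor aj/N\rfloor=(a-1)n/2$, we have
$$\sum_j\lfloor u_j\rfloor=\frac{(a-1)n}2+l\quad\text{and}\quad\sum_k\lfloor v_k\rfloor=-\frac{(b+1)n}2.$$
So $\delta=(a-b)n/2+l$.

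At the fractional part $k/N$ with $k\in[n]$, we have $h_i=1$ if $k\le l$ and $h_i=0$ otherwise. In the product of Theorem~\ref{thm:sign}, a lone row contributes $2$, a lone column contributes $x+h_i$, and a tied pair contributes $2x+2h_i+1$. This gives the three values of $F$.
\end{proof}

The Euler numbers enter through
$$\E(e^{(2x+1)z})=\operatorname{sech}z,\qquad\E(e^{(2x+2)z})=1+\tanh z,\qquad\E(e^{2xz})=1-\tanh z.$$
We can now recover the four permanents of Chen that were evaluated in \cite{FLS}.

For even $n$, take $c=0$ and $(a,b)=(1,1)$, $(2,2)$ and $(1,2)$ in Corollary~\ref{cor:sign}. The values are $(-1)^{n/2}E_n$, $(-1)^{n/2}E_n$ and $E_n$. The second of these is the tangent matrix.

For $(a,b,c)=(1,2,0)$ and odd $n$, we use Theorem~\ref{thm:sign} directly. The product there is $(2x)^n$, and $\delta\equiv n+(n+1)/2\pmod2$. So the value is $-E_n$.

The cosine matrix is the case $a=b=1$ and $c=(n+1)/2$. For $n=2m$ and $n=2m+1$ we obtain respectively
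\begin{gather*}
(-1)^m\E\bigl(((2x+1)^2-1)^m\bigr)=\sum_{k=0}^m\binom mkE_{2k},\\
(-1)^{m+1}\E\bigl((2x+2)((2x+2)^2-1)^m\bigr)=-\sum_{k=0}^m\binom mkE_{2k+1}.
\end{gather*}

\section{Concluding remarks}

For sign matrices, Theorem~\ref{thm:sign} settles every linear form $aj+bk+c$. For floor matrices, our evaluations and asymptotics concern $b=-1$.

For arbitrary $b$, Lemma~\ref{lem:W} still gives a finite formula. Sort the columns of $[\lfloor u_j-v_k\rfloor]$ by $\{v_k\}$. Adding $\lfloor v_k\rfloor$ to the $k$-th column then produces a step matrix. In its operator $W$, add an indeterminate $y$ to each row factor, and replace the $k$-th letter $D$ from the right by $D-\lfloor v_k\rfloor z$. Call the result $W(y,z)$. Expanding along the constant columns and applying Lemma~\ref{lem:W} to the minors, we get
$$\per\bigl[\lfloor u_j-v_k\rfloor\bigr]_{1\le j,k\le n}=\sum_{i=0}^ni!\,[y^iz^i]\bigl(W(y,z)s^{-1}\bigr)(1).$$
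We have not found the asymptotics of $\per[\lfloor(aj-bk+c)/n\rfloor]$ for $a,b\ge2$. In that case a single row can contain entries of both signs, and the positivity used in Section~\ref{sec:asy} is lost.

Corollary~\ref{cor:no} excludes only formulas with a meromorphic exponential generating function. It leaves open whether $P_n(3,0)$ can be expressed through other special sequences.

The proof of Theorem~\ref{thm:ties} is algebraic. Fu, Lin and Sun obtained its two basic cases from Kreweras' triangle and from Dellac configurations. A combinatorial proof of \eqref{ties} for all compositions would be welcome, and the generalized Dellac configurations of Shigechi \cite{Shi} may be useful for this.

\end{document}
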